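\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Starlike level sets and associated inner functions]{Starlike level sets and the singularities of associated inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
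\subjclass[2020]{Primary 37F10; Secondary 30D05, 30J05}
\keywords{inner functions, accesses to infinity, starlike domains}

\begin{abstract}
Let $f$ be a transcendental entire function that maps a component $U$ of the preimage of a simply-connected domain $V$ into $V$ with infinite valence. In the coordinates given by Riemann maps, this restriction becomes an inner function $g$. Evdoridou, Rempe and Sixsmith proved that, if the singular values of $f$ in $V$ form a compact set, then the singularities of $g$ correspond to certain accesses to infinity in $U$.

We give a short proof of their theorem that does not use prime ends. It rests on one consequence of Koebe's distortion estimates: for suitable $\rho<1$, the set $\{|g|<\rho\}$ is starlike, and the singularities of $g$ are the endpoints of the radii that it contains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a transcendental entire function, $V\subsetneq\C$ is a simply-connected domain, and $U$ is a component of $f^{-1}(V)$. Then $U$ is a simply-connected proper subdomain of $\C$ as well. We fix conformal isomorphisms $\phi\colon\D\to U$ and $\psi\colon\D\to V$, and consider
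\[
 g:=\psi^{-1}\circ f\circ\phi\colon\D\to\D .
\]
This map is \emph{inner}, meaning that $|g(t\zeta)|\to1$ as $t\to1$ for almost all $\zeta$ in the unit circle $S^1$; we recall the reason in Section~\ref{S.accesses}. It is known as an inner function \emph{associated} to $f|_U$. Its \emph{singularities} are the points of $S^1$ across which it has no holomorphic continuation.

We wish to describe these points in terms of $f$. Write $S(f)$ for the set of \emph{singular values} of $f$, that is, the smallest closed subset of $\C$ over whose complement $f$ is a covering map. We say that $f|_U$ has \emph{infinite valence} if it takes some value infinitely often. A \emph{curve to infinity} in an open set $G\subset\C$ is a continuous map $\gamma\colon[0,1)\to G$ with $\gamma(t)\to\infty$ as $t\to1$. A \emph{homotopy} of such curves in $G$ is a continuous map $\Gamma\colon[0,1]\times[0,1)\to G$ with $\Gamma(u,t)\to\infty$ as $t\to1$, uniformly in $u$. The homotopy classes are the \emph{accesses to infinity} in $G$. They are cyclically ordered by the positions around $\infty$ of disjoint representatives.

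Our purpose is to give a simple proof of the following result of Evdoridou, Rempe and Sixsmith \cite[Theorem~1.2]{ERS}.

\begin{theorem}\label{theo:main}
Assume that $f|_U$ has infinite valence and that $S:=S(f)\cap V$ is compact. Take any bounded Jordan domain $D$ with $S\subset D$ and $\overline D\subset V$, and put $D_0:=U\cap f^{-1}(D)$. Denote the set of singularities of $g$ by $X$.
\begin{enumerate}[(a)]
\item\label{main:a} If $\gamma$ is a curve to infinity in $D_0$, then $\phi^{-1}\circ\gamma$ converges to a point $e(\gamma)\in X$. The map $e$ induces a bijection from the set of accesses to infinity in $D_0$ onto $X$, and this bijection preserves cyclic order.
\item\label{main:b} If either $X$ or the set of components of $U\setminus f^{-1}(\overline D)$ is finite, then so is the other, and they have the same number of elements.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof shows that two curves to infinity in $D_0$ are homotopic in $D_0$ exactly when they are homotopic in $U$. So it does not matter which of the two notions is used in~\ref{main:a}.
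\end{remark}

Theorem~\ref{theo:main} extended earlier work of Evdoridou, Fagella, Jarque and Sixsmith \cite{EFJS} on hyperbolic entire functions. The only previous proof that we know is the one in \cite{ERS}. It starts from the prime end correspondence between accesses and points of the circle (see \cite{BFJK}), and from the fact that $f$ is a universal covering on each component of $U\setminus f^{-1}(\overline D)$. Each component is shown to give an arc of $S^1$ free of singularities. The central step is to prove that $\phi^{-1}(D_0)$ is a Jordan domain. There may be infinitely many components, and their accumulation is controlled by a second use of prime ends together with a local finiteness argument.

We do not study these components individually. Instead, we replace $D$ by a large hyperbolic disc in $V$. Then the boundary of $\phi^{-1}(D_0)$ is the graph of a continuous function in polar coordinates, by the next result.

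\begin{proposition}\label{prop:star}
Let $g$ be any inner function. Suppose that $r\in[1/2,1)$, that $|g(0)|<r$, and that $g$ is a covering map over the annulus $A:=\{r<|w|<1\}$. Put $\rho:=r^{1/6}$. Then there is a continuous function $R\colon S^1\to(0,1]$ such that, for $\zeta\in S^1$ and $0\le t<1$,
\begin{equation}\label{eq:graph}
 |g(t\zeta)|<\rho\iff t<R(\zeta),\qquad\qquad
 |g(t\zeta)|>\rho\iff t>R(\zeta).
\end{equation}
The set of singularities of $g$ is $\{\zeta\colon R(\zeta)=1\}$, and it is nowhere dense in $S^1$.
\end{proposition}

Both parts of Theorem~\ref{theo:main} can be read off from this graph, and an isotopy transfers them to the original domain $D$. The outside results that we use are all classical: the reflection principle, Koebe's estimates, the existence of radial limits of a conformal map, the lifting property of coverings, and the Schoenflies theorem.

Several of the ingredients have precedents. Inner functions that are coverings over an outer annulus are the \emph{one-component} inner functions of Cohn \cite{Cohn}; see Ivrii and Urba\'nski \cite[Section~7]{IU}. For their radial behaviour at singularities, see \cite{Aleksandrov,NR}. Closest to our Lemma~\ref{lem:koebe} is the work of Jov\'e \cite[Section~4]{Jove}. She reflects inverse branches of an inner function across the circle and uses distortion estimates to control the images of radial segments, extending estimates of Przytycki and Zdunik \cite{PZ} for finite Blaschke products. Lifting a radial motion, as in Claim~\ref{claim:flow} below, is a standard device, recently used by Looi \cite{Looi} and Ma \cite{Ma} to retract the disc onto a sublevel set. What we add is the starlikeness in Proposition~\ref{prop:star}, which we have not seen stated elsewhere, and its use to prove Theorem~\ref{theo:main}.

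\section{Proof of Proposition~\ref{prop:star}}\label{S.star}

Write $B(a,s)$ for the open disc with centre $a$ and radius $s$. We need Koebe's one-quarter, growth and rotation estimates \cite[Chapter~2]{Duren}. If $L\colon\D\to\C$ is univalent and $c:=L'(0)>0$, then $L(\D)\supset B(L(0),c/4)$, and
\[
 |L(w)-L(0)|\le\frac{c|w|}{(1-|w|)^2},\qquad
 |\arg L'(w)|\le2\log\frac{1+|w|}{1-|w|}.
\]
Since $6/25<1/4$ and $2\log(7/5)<\pi/2$, it follows that
\begin{equation}\label{eq:koebe}
 L(w)\in B(L(0),c/4)\subset L(\D)\quad\text{and}\quad \Re L'(w)>0,
 \qquad\text{for }|w|\le1/6.
\end{equation}

\begin{lemma}\label{lem:koebe}
In the setting of Proposition~\ref{prop:star}, let $z\in\D$ satisfy $|g(z)|\ge\rho$. Then
\[
 \Re\frac{zg'(z)}{g(z)}>0,
\]
and $z/|z|$ is not a singularity of $g$.
\end{lemma}

\begin{proof}
Put $\delta:=\log(1/r)\le\log2$, and write $g(z)=\omega e^{-\delta y}$ with $|\omega|=1$ and $0<y\le1/6$. The map $p(w):=\omega e^{i\delta w}$ is injective on $\D$. It sends the upper half-disc $\D^+$ into $A$, and $p(iy)=g(z)$. Lift $p|_{\D^+}$ under the covering $g$ so that $iy$ goes to $z$. The lift omits $0$, because $g(0)\notin A$, and so it has a logarithm. We obtain a univalent map $L$ from $\D^+$ into the upper half-plane with
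\begin{equation}\label{eq:lift}
 g\bigl(e^{iL(w)}\bigr)=p(w)\quad\text{for }w\in\D^+,\qquad e^{iL(iy)}=z.
\end{equation}

As $\Im w\to0$ we have $|p(w)|\to1$, which forces $|e^{iL(w)}|\to1$; that is, $\Im L(w)\to0$. By the reflection principle, $L$ extends holomorphically to $\D$, with $L(\overline w)=\overline{L(w)}$. The extension maps the two half-discs injectively into opposite half-planes. Being an open map, it is therefore univalent on all of $\D$. Also $c:=L'(0)>0$, so \eqref{eq:koebe} applies at $w=iy$.

Differentiating \eqref{eq:lift} gives $zg'(z)/g(z)=\delta/L'(iy)$, and this number has positive real part.

The disc $B:=B(L(0),c/4)\subset L(\D)$ has a real centre and contains $L(iy)$. Hence it contains $\xi:=\Re L(iy)$. On the upper half of $B$ we have $g(e^{iv})=p(L^{-1}(v))$, by \eqref{eq:lift}, and the right-hand side is holomorphic throughout $B$. So $g$ continues across $e^{i\xi}=z/|z|$.
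\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Fix $\zeta\in S^1$. The function $t\mapsto|g(t\zeta)|$ starts below $\rho$. By Lemma~\ref{lem:koebe}, it has positive derivative wherever its value is at least $\rho$. So it equals $\rho$ at most once, and exceeds $\rho$ from then on. Let $R(\zeta)$ be the time at which it equals $\rho$, or $1$ if there is no such time. Then \eqref{eq:graph} holds. By \eqref{eq:graph}, the sets $\{R>t\}$ and $\{R<t\}$ are open for all $t\in(0,1)$, and hence $R$ is continuous.

If $R(\zeta)<1$, then $\zeta$ is not a singularity, by Lemma~\ref{lem:koebe} with $z=R(\zeta)\zeta$. If $R(\zeta)=1$, then $|g|<\rho$ along the whole radius ending at $\zeta$. A continuation of $g$ across $\zeta$ would then have modulus less than $1$ on an arc of $S^1$, which is impossible for an inner function. So the singularities form the closed set $\{R=1\}$. This set has measure zero, again because $g$ is inner, and so it is nowhere dense.
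\end{proof}

\section{Singularities and accesses to infinity}\label{S.accesses}

We now return to the function $g$ associated to $f|_U$, and begin with two observations. First, a conformal map of $\D$ into $\C$ has finite radial limits almost everywhere \cite[Theorem~1.7]{Pommerenke}. In particular,
\begin{equation}\label{eq:radii}
 \phi\bigl([0,1)\cdot\zeta\bigr)\text{ is bounded for almost all }\zeta\in S^1.
\end{equation}
Second, let $K\subset V$ be compact. Since $U$ is relatively closed in $f^{-1}(V)$, the set $U\cap f^{-1}(K)$ is closed in $\C$. So, for any sequence $(z_n)$ in $U\cap f^{-1}(K)$,
\begin{equation}\label{eq:proper}
 z_n\to\infty\iff(z_n)\text{ eventually leaves every compact subset of }U.
\end{equation}
It follows that $g$ is inner: if $|g(t\zeta)|\not\to1$, then $\phi$ is unbounded on the radius ending at $\zeta$, by \eqref{eq:proper}, and by \eqref{eq:radii} such $\zeta$ form a null set.

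\begin{proof}[Proof of Theorem~\ref{theo:main}]
Choose $r\in[1/2,1)$ so that $B(0,r)$ contains $g(0)$ and $\psi^{-1}(\overline D)$. The map $f\colon U\setminus f^{-1}(S)\to V\setminus S$ is a covering, so Proposition~\ref{prop:star} applies to $g$. With $\rho$ and $R$ as given there, put
\[
 \Omega:=\{z\in\D\colon|g(z)|<\rho\},\qquad E:=\psi(B(0,\rho)),\qquad
 E_0:=U\cap f^{-1}(E)=\phi(\Omega).
\]
Then $\overline D\subset E$, and \eqref{eq:proper} holds for all sequences in $E_0$. By Proposition~\ref{prop:star},
\[
 \Lambda(t\zeta):=tR(\zeta)\zeta\qquad(0\le t\le1,\ \zeta\in S^1)
\]
defines a homeomorphism $\overline\D\to\overline\Omega$ that maps $\D$ onto $\Omega$. Moreover $\overline\Omega\cap S^1=X$, and $\Lambda$ is the identity on each closed radius that ends in $X$.

We first treat $E$ in place of $D$. The following claim is classical (compare \cite{BFJK}), and we include its short proof.

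\begin{claim}\label{claim:land}
For any curve to infinity $\gamma$ in $U$, the curve $\phi^{-1}\circ\gamma$ converges to a point $e(\gamma)\in S^1$, which depends only on the homotopy class of $\gamma$ in $U$.
\end{claim}

\begin{subproof}
Let $\Gamma$ be a homotopy in $U$, possibly constant in $u$. As $t\to1$, the points $\phi^{-1}(\Gamma(u,t))$ accumulate only on $S^1$, and we must show that there is just one accumulation point. Suppose there are two. By \eqref{eq:radii}, they are separated by the union $C$ of two radii with $\phi(C)$ bounded. For each $\tau<1$, the connected set $\phi^{-1}(\Gamma([0,1]\times[\tau,1)))$ has points on both sides of $C$, and so meets $C$. This is impossible, since $\Gamma$ tends to infinity uniformly.
\end{subproof}

\begin{claim}\label{claim:access}
For each $\zeta\in X$, the curve $\gamma_\zeta(t):=\phi(t\zeta)$ is a curve to infinity in $E_0$. If $\gamma$ is any curve to infinity in $E_0$, then $e(\gamma)\in X$, and $\gamma$ is homotopic in $E_0$ to $\gamma_{e(\gamma)}$.
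\end{claim}

\begin{subproof}
The radius ending at a point of $X$ lies in $\Omega$, so the first statement follows from \eqref{eq:proper}. For the second, note that $\zeta:=e(\gamma)\in\overline\Omega\cap S^1=X$. The curve $\alpha:=\Lambda^{-1}\circ\phi^{-1}\circ\gamma$ lies in $\D$ and converges to $\zeta$. Hence the points
\[
 \Lambda\bigl((1-u)\alpha(t)+ut\zeta\bigr)
\]
lie in $\Omega$ and converge to $\zeta$ as $t\to1$, uniformly in $u\in[0,1]$. By \eqref{eq:proper}, their images under $\phi$ form a homotopy from $\gamma$ to $\gamma_\zeta$ in $E_0$.
\end{subproof}

Since $e(\gamma_\zeta)=\zeta$, these two claims show that $e$ induces a bijection from the accesses to infinity in $E_0$ onto $X$.

\begin{claim}\label{claim:count}
Part~\ref{main:b} holds with $E$ in place of $D$.
\end{claim}

\begin{subproof}
By \eqref{eq:graph},
\[
 \phi^{-1}\bigl(U\setminus f^{-1}(\overline E)\bigr)=\{t\zeta\colon\zeta\in S^1\setminus X,\ R(\zeta)<t<1\},
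\]
which is homeomorphic to $(S^1\setminus X)\times(0,1)$. So we need only count the components of $S^1\setminus X$. The set $X$ is not empty, since otherwise $g$ would be holomorphic near $\overline\D$ and would take each value finitely often. If $X$ has $n<\infty$ points, then there are $n$ complementary arcs. Conversely, if there are finitely many complementary arcs, then the nowhere dense set $X$ consists of their endpoints, and is finite.
\end{subproof}

It remains to pass from $E$ to $D$.

\begin{claim}\label{claim:flow}
There is a continuous flow $(H_u)_{u\in\R}$ of homeomorphisms of $U$ such that $H_u(E_0)\subset E_0$ for $u\ge0$, and
\[
 H_1(E_0)=D_0,\qquad H_1\bigl(U\setminus f^{-1}(\overline E)\bigr)=U\setminus f^{-1}(\overline D).
\]
\end{claim}

\begin{subproof}
By the annulus form of the Schoenflies theorem, any two disjoint nested Jordan curves in the plane can be mapped to concentric circles by a homeomorphism of the plane. So there is a homeomorphism $\chi\colon V\to\C$ with $\chi(D)=B(0,1)$ and $\chi(E)=B(0,2)$. Choose $s\in(0,1)$ with $\chi(S)\subset B(0,s)$. In the coordinate $\chi$, let $h_u$ be the identity on $B(0,s)$, and set
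\[
 h_u(\sigma e^{i\theta}):=\Bigl(s+\Bigl(\frac{1-s}{2-s}\Bigr)^{u}(\sigma-s)\Bigr)e^{i\theta},\qquad\text{for }\sigma\ge s.
\]
This defines a flow on $V$ that is stationary near $S$, with $h_u(E)\subset E$ for $u\ge0$ and $h_1(E)=D$.

Lift it under the covering $f\colon U\setminus f^{-1}(S)\to V\setminus S$. We obtain maps $H_u$, jointly continuous in $u$ and the point, with $H_0=\operatorname{id}$ and $f\circ H_u=h_u\circ f$. Uniqueness of path lifting shows that $H_{u+v}=H_u\circ H_v$, and also that $H_u(z)=z$ whenever $|\chi(f(z))|<s$. So the flow extends by the identity to all of $U$. The stated properties follow from $f\circ H_u=h_u\circ f$.
\end{subproof}

Part~\ref{main:b} is immediate from Claims~\ref{claim:count} and~\ref{claim:flow}.

For part~\ref{main:a}, recall that $H_1$ is a homeomorphism of $U$, so it preserves the right-hand condition in \eqref{eq:proper}. Hence it carries curves to infinity in $E_0$, and their homotopies, bijectively onto those in $D_0$. Now let $\gamma$ be a curve to infinity in $E_0$. For any compact $K\subset U$, the curve $\gamma$ eventually leaves the compact set $\bigcup_{0\le u\le1}H_{-u}(K)$. So $(u,t)\mapsto H_u(\gamma(t))$ is a homotopy in $E_0$, by \eqref{eq:proper}, and Claim~\ref{claim:land} gives $e(H_1\circ\gamma)=e(\gamma)$. Thus $e$ induces a bijection from the accesses to infinity in $D_0$ onto $X$. In particular, by Claim~\ref{claim:land}, distinct accesses in $D_0$ remain distinct in $U$.

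Finally, the access corresponding to $\zeta\in X$ is represented by the arc $H_1\circ\gamma_\zeta$. These arcs are the images of radii under the embedding $H_1\circ\phi$, which preserves orientation because $H_1$ is isotopic to the identity. They are disjoint apart from their common initial point. So they occur around that point, and hence around $\infty$, in the cyclic order of the points $\zeta$.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[(a)]
\item Claim~\ref{claim:flow}, and with it the Schoenflies theorem, is needed only because the theorem allows an arbitrary Jordan domain $D$.
\item The function $f$ enters the proof only through \eqref{eq:proper} and the covering property over $V\setminus S$. The argument therefore applies unchanged to transcendental meromorphic functions, provided that $U$ is assumed to be simply connected.
\end{enumerate}
\end{remarks}

\end{document}
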